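\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\bK}{\mathbb K}
\newcommand{\ff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^{\imath}}
\newcommand{\tk}{\widetilde k}
\newcommand{\tE}{\widetilde E}
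\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\iH}{\widetilde{\mathcal H}(Q,\tau)}
\newcommand{\iHn}{\widetilde{\mathcal H}^{\mathrm{nil}}(Q,\tau)}
\newcommand{\ep}{\varepsilon}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Hall algebras and quasi-split quantum symmetric pairs]
{Hall algebras and quasi-split quantum symmetric pairs of arbitrary symmetrizable type}
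\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 16G20.}
\keywords{Hall algebras, Quantum symmetric pairs, Valued quivers, Borcherds algebras}

\begin{abstract}
We attach an $\imath$Hall algebra to any valued quiver, possibly with loops, together with an involution of its underlying valued graph. The involution may reverse arrows. We prove that the universal $\imath$quantum group embeds in this algebra. This realizes every quasi-split $\imath$quantum group of symmetrizable Kac-Moody type, including type $\mathrm{AIII}_{2r}$, and proves the conjecture of Lu and Wang on $\imath$quivers with loops. We also identify the whole $\imath$Hall algebra with an $\imath$quantum group of Borcherds type, and give a Serre presentation of it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Ringel and Green \cite{Rin90,Gr95} realized half of a quantum group inside the Hall algebra of a quiver, and Bridgeland \cite{Br13} realized the Drinfeld double $\tU$ by means of $2$-periodic complexes. Lu and Wang \cite{LW19} extended this picture to the quantum symmetric pairs of Letzter and Kolb \cite{Let99,Ko14}. A generalized Cartan matrix $C=(c_{ij})_{i,j\in\I}$ with an involution $\tau$ determines a coideal subalgebra $\tUi\subset\tU$, the quasi-split universal $\imath$quantum group. A quiver with an involutive automorphism determines an $\imath$Hall algebra. The main theorem of \cite{LW20} embeds the first algebra in the second when the quiver is virtually acyclic. Lu and Shang \cite{LS24} later allowed arbitrary quivers without loops.

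These theorems have four limitations.
\begin{enumerate}
\item[(a)] All $c_{i,\tau i}$ must be even, because an automorphism exchanges the arrows $i\to\tau i$ with the arrows $\tau i\to i$. This excludes the finite type $\mathrm{AIII}_{2r}$, already for $\mathfrak{sl}_3$. The same exclusion is recorded in the recent paper \cite[Introduction]{CLPRW}.
\item[(b)] The matrix $C$ must be symmetric. An extension to valued quivers was anticipated in \cite{LW19}.
\item[(c)] Loops are not allowed. A version of the embedding for quivers with loops was conjectured in \cite[Remark 9.7]{LW20}.
\item[(d)] Outside finite type, only the composition subalgebra is described.
\end{enumerate}
More is known in special cases. In diagonal type, where $\tUi$ is a Drinfeld double, hereditary categories and quivers with loops are treated in \cite{LP21,AL19,Lu23}. The $\imath$Hall algebra of the Jordan quiver is determined in \cite{LRW21}. In another direction, \cite{LR} describes the inclusion $\tUi\subset\tU$ in terms of Hall algebras.

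\subsection{}

The purpose of this paper is to remove (a)--(d). Removing (a) requires a new definition of the $\imath$Hall algebra.

We start from a valued quiver $Q$ over $\mathbb F_q$ and an involution $\tau$ of its underlying valued graph. As in \cite{LW19}, we consider representations of $Q$ equipped with a differential $\ep$. An arrow whose orientation is respected by $\tau$ is required to commute with $\ep$. No relation is imposed on the other arrows. Instead, we decree in the Ringel-Hall algebra that changing such an arrow by a homotopy multiplies the class of the module by a certain value of an additive character of $\mathbb F_q$. The homotopy relations span a two-sided ideal, and the $\imath$Hall algebra $\iH$ is a localization of the quotient. It is free over a torus, with basis the isomorphism classes of representations of $Q$. The nilpotent representations give a subalgebra $\iHn$. In the setting of \cite{LW20}, this subalgebra is the $\imath$Hall algebra defined there (Proposition~\ref{prop:compare}).

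Put $v=\sqrt q$ and $v_i=v^{d_i}$, where $(d_i)$ is the valuation. Let $\langle\cdot,\cdot\rangle$ be the Euler form of $Q$, and let $\I_\tau$ be a set of representatives of the $\tau$-orbits in $\I$.

\begin{mainthm}[Theorem~\ref{thm:main}]
Let $(Q,\tau)$ be any valued $\imath$quiver in the sense of Definition~\ref{def:iquiver}, and let $\tUi$ be its universal $\imath$quantum group at $v=\sqrt q$.
\begin{enumerate}
\item There is an injective algebra homomorphism $\widetilde\psi:\tUi\to\iHn\subseteq\iH$ with
\begin{align*}
B_i&\mapsto\frac{-1}{v_i^2-1}[S_i]\quad(i\in\I_\tau),
&\tk_i&\mapsto-v_i^{-1}v^{-\langle\alpha_i,\alpha_i\rangle}[\bK_i]\quad(\tau i=i),\\
B_i&\mapsto\frac{v_i}{v_i^2-1}[S_i]\quad(i\notin\I_\tau),
&\tk_i&\mapsto v^{-\langle\alpha_i,\alpha_{\tau i}\rangle}[\bK_i]\quad(\tau i\ne i).
\end{align*}
\item It extends to an isomorphism $\tUi_\J\cong\iH$, where $\J$ is a Borcherds datum obtained by adjoining imaginary indices to $\I$.
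\item If $\tau$ preserves the orientation, then the statement of {\rm(2)} also holds for $\iHn$, with a datum $\J$ of its own.
\end{enumerate}
\end{mainthm}

Every symmetrizable generalized Cartan matrix with an involution comes from a valued $\imath$quiver, and so does every symmetrizable Borcherds-Cartan matrix with even diagonal (Lemma~\ref{lem:exist}). Thus (1) removes (a)--(c), and (2)--(3) remove (d). We deduce a Serre presentation of the whole $\imath$Hall algebra, and show that $\iH$ does not depend on the orientation. Quantum symmetric pairs which are not quasi-split are not treated here.

\subsection{}

The proofs in \cite{LW20,LS24} verify the Serre presentation of \cite{CLW21} in the $\imath$Hall algebra. We proceed differently. We compute left multiplication by a primitive element of the Ringel-Hall algebra of $Q$. It is the sum of a multiplication operator and a skew derivation, and the generator $B_j$ acts by the same formula on a natural module $\cP$. The coideal property then shows that $\tUi$ acts faithfully on $\cP$.

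Several ingredients are adapted from earlier work. The description of a coideal subalgebra as a deformed product on half of a quantum group, obtained through a Heisenberg double, is due to Kolb and Yakimov \cite{KY20}. The use of the coproduct and counit to control its relations goes back to Letzter; see \cite{Ko14}. Our multiplication formula generalizes \cite[Proposition 3.10]{LW20}, and has the shape of the products in the $\Delta$-Hall algebras of \cite{CLR22} and the iHopf algebras of \cite{CLPRW}. The algebraic constructions in \cite{KY20,CLPRW} need no parity condition, but they take the quantum group as input. The description of a whole Ringel-Hall algebra through its primitive elements is due to Sevenhant and Van den Bergh \cite{SV01}; see \cite{DX03} for valued quivers. We reprove it in the generality needed. Finally, our character values are modelled on the Fourier transform, which Lusztig used to reverse arrows; see \cite{SV99}. To our knowledge, the homotopy relations and the resulting $\imath$Hall algebras are new.

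\subsection{}

Section~\ref{sec:quiver} introduces valued $\imath$quivers, their modules and homotopies. In Section~\ref{sec:Hall} we construct the $\imath$Hall algebra, with its basis and multiplication formula. Section~\ref{sec:iQG} defines $\imath$quantum groups of Borcherds type and gives a criterion for recognizing them. The main theorem and its corollaries are proved in Section~\ref{sec:main}.

\section{Valued $\imath$quivers and homotopies}
\label{sec:quiver}

In this section, we define the module category underlying the $\imath$Hall algebra, and bring its objects to a normal form by homotopies.

\subsection{Notations}

Fix $\kk=\mathbb F_q$, an algebraic closure of $\kk$, and a nontrivial additive character $\chi:\kk\to\CC^\times$. Put $v=\sqrt q>1$. Hall algebras and quantum groups are taken over $\CC$. Vector spaces over finite fields are finite-dimensional, and $\tr$ is always the trace over $\kk$. If $U,U'$ are vector spaces over a finite extension $\kk'$ of $\kk$, then
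\begin{equation}\label{eq:trace}
\Hom_{\kk'}(U,U')\times\Hom_{\kk'}(U',U)\longrightarrow\kk,\qquad(f,g)\mapsto\tr(gf),
\end{equation}
is a perfect pairing, since $\kk'/\kk$ is separable.

\subsection{Valued $\imath$quivers}

\begin{definition}\label{def:iquiver}
A \emph{valued $\imath$quiver} $(Q,\tau)$ consists of a finite quiver $Q=(\I,Q_1)$, positive integers $(d_i)_{i\in\I}$, involutions $\tau$ of $\I$ and of $Q_1$, and a partition $Q_1=Q^+\sqcup Q^-$ into $\tau$-stable subsets. We require that $d_{\tau i}=d_i$, that all loops lie in $Q^+$, and that for each arrow $h:i\to j$,
\[
\tau h:\tau i\to\tau j\quad\text{if }h\in Q^+,\qquad\qquad
\tau h:\tau j\to\tau i\quad\text{if }h\in Q^-.
\]
\end{definition}

We say that $\tau$ \emph{preserves the orientation} if $Q^-=\emptyset$. The $\imath$quivers of \cite{LW20} are those with $Q^-=\emptyset$ and all $d_i=1$.

Let $\kk_i=\mathbb F_{q^{d_i}}$, and put $\kk_h=\kk_i\cap\kk_j$ for $h:i\to j$. A \emph{representation} $X=(V,x)$ of $Q$ consists of $V=\bigoplus_iV_i$, where $V_i$ is a $\kk_i$-vector space, and $\kk_h$-linear maps $x_h:V_i\to V_j$ for $h:i\to j$. Maps between summands of $V$ are extended by zero to endomorphisms of $V$. The representations are the finite-dimensional modules over the tensor algebra of the bimodule $\bigoplus_{h:i\to j}\kk_j\otimes_{\kk_h}\kk_i$ over $\prod_i\kk_i$, and they form a hereditary abelian category $\rep Q$. Let $S_i$ be the representation with $V=V_i=\kk_i$ and $x=0$. A representation is \emph{nilpotent} if its composition factors are among the $S_i$.

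Let $(\alpha_i)$ be the standard basis of $\Z\I$, and put $|X|=\sum_i(\dim_{\kk_i}V_i)\alpha_i$. For $\beta=\sum\beta_i\alpha_i$ and $\gamma=\sum\gamma_i\alpha_i$, set
\[
\beta\cdot\gamma=\sum_id_i\beta_i\gamma_i,\qquad
a(\beta,\gamma)=\sum_{(h:i\to j)\in Q_1}\lcm(d_i,d_j)\beta_i\gamma_j,
\]
and let $a^-(\beta,\gamma)$ be the part of the last sum with $h\in Q^-$. The Euler form of $\rep Q$ over $\kk$ is $\langle\beta,\gamma\rangle=\beta\cdot\gamma-a(\beta,\gamma)$. We have
\begin{equation}\label{eq:tauEuler}
a^-(\tau\beta,\tau\gamma)=a^-(\gamma,\beta),\qquad
\langle\tau\beta,\tau\gamma\rangle-\langle\beta,\gamma\rangle=a^-(\beta,\gamma)-a^-(\gamma,\beta).
\end{equation}
So the symmetric form $(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle$ is $\tau$-invariant, although the Euler form need not be. The \emph{Cartan matrix} of $Q$ has the integer entries $c_{ij}=(\alpha_i,\alpha_j)/d_i$.

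\begin{lemma}\label{lem:exist}
Let $C=(c_{ij})_{i,j\in\I}$ be a symmetrizable integer matrix with $c_{ii}\in\{2,0,-2,\dots\}$ and $c_{ij}\le0$ for $i\ne j$. Let $\tau$ be an involution of $\I$ with $c_{\tau i,\tau j}=c_{ij}$. Then $(C,\tau)$ comes from a valued $\imath$quiver.
\end{lemma}

\begin{proof}
Take any positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$ and $d_{\tau i}=d_i$. They exist, since a symmetrizer $(d_i)$ can be replaced by $(d_i+d_{\tau i})$. Join $i\ne j$ by $-d_ic_{ij}/\lcm(d_i,d_j)$ numbered edges, and put $1-c_{ii}/2$ numbered loops at $i$. Let $\tau$ send the $m$th edge with ends $i,j$ to the $m$th edge with ends $\tau i,\tau j$. Orient the edges arbitrarily, and let $Q^+$ consist of the arrows $h:i\to j$ such that $\tau h$ starts at $\tau i$.
\end{proof}

\subsection{Modules and their weights}

An \emph{$\imath$module} is a triple $M=(V,x,\ep)$. Here $(V,x)\in\rep Q$, and $\ep$ is a sum of $\kk_i$-linear maps $V_i\to V_{\tau i}$, such that
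\begin{equation}\label{eq:rel}
\ep^2=0,\qquad\ep x_h=x_{\tau h}\ep\quad(h\in Q^+).
\end{equation}
These are the finite-dimensional modules over a finitely generated $\kk$-algebra $\Lambda^\imath$. In the setting of \cite{LW20}, it is the $\imath$quiver algebra. We identify $\rep Q$ with the $\imath$modules having $\ep=0$.

For $\alpha\in\N\I$, let $\bK_\alpha$ be the $\imath$module with $x=0$ and $V=U\oplus\ep U$, where $|U|=\alpha$ and $\ep$ is injective on $U$. Thus $|\bK_\alpha|=\alpha+\tau\alpha$. We write $\bK_i=\bK_{\alpha_i}$.

Given $M$, put $Z=\Ker\ep$, $Z_0=\Img\ep$ and $\rho(M)=|V/Z|$. Let $\bar\ep:V/Z\to Z_0$ be the bijection induced by $\ep$. We call $M$ \emph{admissible} if $Z$ and $Z_0$ are stable under all $x_h$. For $h\in Q^+$ this stability follows from \eqref{eq:rel}. If $M$ is admissible, then its homology $H(M)=Z/Z_0$ is a representation of $Q$, each $x_h$ induces a map $\bar x_h$ on $V/Z$, and we put
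\begin{equation}\label{eq:W}
W(M)=\sum_{h\in Q^-}\tr_{V/Z}\big(\bar\ep^{-1}\circ x_{\tau h}|_{Z_0}\circ\bar\ep\circ\bar x_h\big)\in\kk.
\end{equation}
The \emph{weight} of $M$ is $w(M)=\chi(W(M))$ if $M$ is admissible, and $w(M)=0$ otherwise.

\subsection{Homotopies}

\begin{definition}\label{def:homotopy}
A \emph{homotopy} from $M=(V,x,\ep)$ to $M'=(V,x',\ep)$ is one of the following operations. Each has a \emph{phase} in $\CC^\times$. Arrows which are not mentioned are unchanged.
\begin{enumerate}
\item[(H1)] Choose $u_h\in\Hom_{\kk_h}(V_i,V_{\tau j})$ for every $h:i\to j$ in $Q^+$, and put $x'_h=x_h+\ep u_h+u_{\tau h}\ep$ for all $h\in Q^+$. The phase is $1$.
\item[(H2)] Choose one $h:i\to j$ in $Q^-$ and $u\in\Hom_{\kk_h}(V_i,V_{\tau j})$, and put $x'_h=x_h+\ep u$. The phase is $\chi(\tr(u\ep x_{\tau h}))$.
\item[(H3)] Choose one $h:i\to j$ in $Q^-$ and $u\in\Hom_{\kk_h}(V_{\tau i},V_j)$, and put $x'_h=x_h+u\ep$. The phase is $\chi(\tr(x_{\tau h}\ep u))$.
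\end{enumerate}
\end{definition}

In (H1), both sides of the second relation in \eqref{eq:rel} increase by $\ep u_{\tau h}\ep$. So $M'$ is always an $\imath$module.

\begin{lemma}\label{lem:weight}
Suppose there is a homotopy from $M$ to $M'$ with phase $c$. Then $w(M')=c\,w(M)$. If $M$ is admissible, then $H(M')=H(M)$.
\end{lemma}

\begin{proof}
In every case $x'_h-x_h$ maps $Z$ into $Z_0$. Hence $M'$ is admissible if and only if $M$ is, and then the homologies agree. Assume that both are admissible. The operation (H1) does not affect $W$.

In (H2), the map $\bar x_h$ is unchanged, and $x_h|_{Z_0}$ increases by $\ep u|_{Z_0}$. So only the summand of \eqref{eq:W} indexed by $\tau h$ changes. It increases by the trace of the map induced by $u\ep x_{\tau h}$ on $V/Z$. Since $u\ep x_{\tau h}$ kills $Z$, this equals $\tr_V(u\ep x_{\tau h})$.

In (H3), the map $x_h|_{Z_0}$ is unchanged, and $\bar x_h$ increases by the map induced by $u\ep$. So only the summand indexed by $h$ changes. Conjugating by $\bar\ep$, we see that it increases by $\tr_{Z_0}(x_{\tau h}\ep u)$. Since $x_{\tau h}\ep u$ has image in $Z_0$, this equals $\tr_V(x_{\tau h}\ep u)$. Both computations include the case $\tau h=h$.
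\end{proof}

\begin{lemma}\label{lem:normal}
Let $M$ be an $\imath$module.
\begin{enumerate}
\item If $M$ is not admissible, there is a homotopy from $M$ to itself with phase different from $1$.
\item If $M$ is admissible, it is obtained by a sequence of homotopies from a module isomorphic to $H(M)\oplus\bK_{\rho(M)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For some $h:i\to j$ in $Q^-$, the map $x_{\tau h}$ fails to preserve $Z$ or $Z_0$. In the first case, $\ep x_{\tau h}$ is nonzero on $Z\cap V_{\tau j}$. By \eqref{eq:trace}, there is $u:V_i\to Z\cap V_{\tau j}$ with $\chi(\tr(u\ep x_{\tau h}))\ne1$. As $\ep u=0$, the homotopy (H2) fixes $M$. In the second case, $x_{\tau h}\ep$ induces a nonzero map $V_j\to V_{\tau i}/(Z_0\cap V_{\tau i})$. So there is $u:V_{\tau i}\to V_j$ which kills $Z_0$ and has $\chi(\tr(x_{\tau h}\ep u))\ne1$. As $u\ep=0$, the homotopy (H3) fixes $M$.

(2) Choose a decomposition $V=Z_0\oplus H\oplus U$ with $Z=Z_0\oplus H$, which is graded and $\kk_i$-linear at each vertex $i$. Let $e$ be the projection onto $H$. Let $\sigma$ be the inverse of $\ep:U\to Z_0$, extended by zero on $H\oplus U$. Then
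\[
1-e=\ep\sigma+\sigma\ep,\qquad e\ep=\ep e=0,
\]
and $(V,(ex_he)_h,\ep)\cong H(M)\oplus\bK_{\rho(M)}$. For $h\in Q^+$, put $u_h=\sigma x_h+ex_{\tau h}\sigma$. By \eqref{eq:rel},
\[
x_h-ex_he=(1-e)x_h+ex_h(1-e)=\ep\sigma x_h+\sigma x_{\tau h}\ep+ex_h\sigma\ep=\ep u_h+u_{\tau h}\ep.
\]
Now let $h\in Q^-$. The map $x_h$ is block upper triangular, and $\ep\sigma$, $\sigma\ep$ are the projections onto $Z_0$, $U$. Hence
\[
x_h-ex_he=\ep(\sigma x_h)+\big((1-\ep\sigma)x_h\sigma\big)\ep.
\]
So we reach $M$ by one operation (H1), followed by one (H2) and one (H3) for each $h\in Q^-$.
\end{proof}

\section{The $\imath$Hall algebras of valued $\imath$quivers}
\label{sec:Hall}

In this section, we divide the Ringel-Hall algebra of $\Lambda^\imath$ by the homotopy relations and compute products in the quotient.

\subsection{The homotopy ideal}

Let $\cH(\Lambda^\imath)$ be the twisted Ringel-Hall algebra of all $\imath$modules, normalized as in \cite{Br13,LW20}. It has the isomorphism classes as a basis, and the associative product
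\[
[M]*[N]=v^{\langle|M|,|N|\rangle}\sum_{[L]}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}[L].
\]
Let $\cE(M,N)$ be the set of $\imath$module structures on $V_N\oplus V_M$ which are block upper triangular with diagonal blocks $N$ and $M$. We denote the off-diagonal blocks of $\ep$ and $x_h$ by $\eta$ and $z_h$. They make $\cE(M,N)$ a $\kk$-vector space. The standard exact sequence
\[
0\to\Hom(M,N)\to\bigoplus_i\Hom_{\kk_i}(V_{M,i},V_{N,i})\to\cE(M,N)\to\Ext^1(M,N)\to0
\]
gives
\begin{equation}\label{eq:block}
[M]*[N]=v^{\langle|M|,|N|\rangle}q^{-|M|\cdot|N|}\sum_{L\in\cE(M,N)}[L].
\end{equation}

Let $\cR$ be the span of the elements $[M']-c[M]$, for all homotopies from $M$ to $M'$ with phase $c$.

\begin{proposition}
The subspace $\cR$ is a two-sided ideal of $\cH(\Lambda^\imath)$.
\end{proposition}

\begin{proof}
Take a homotopy from $M$ to $M'$ with datum $u$ and phase $c$, and extend $u$ by zero to a block diagonal datum on $V_N\oplus V_M$. It defines a homotopy of the same kind from each $L\in\cE(M,N)$ to some $L'$. All the maps involved are block upper triangular. Looking at the diagonal blocks, we find that $L'\in\cE(M',N)$ and that the phase is again $c$. The map $L\mapsto L'$ is a bijection, with inverse given by $-u$. So \eqref{eq:block} gives $([M']-c[M])*[N]\in\cR$. The same argument with $\cE(N,M)$ gives $[N]*([M']-c[M])\in\cR$.
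\end{proof}

\subsection{A Hall basis}

\begin{theorem}\label{thm:basis}
The classes $[X\oplus\bK_\alpha]$, for $[X]$ an isomorphism class in $\rep Q$ and $\alpha\in\N\I$, form a basis of $\cH(\Lambda^\imath)/\cR$. In this algebra,
\begin{equation}\label{eq:reduce}
[M]=\begin{cases}w(M)\,[H(M)\oplus\bK_{\rho(M)}]&\text{if $M$ is admissible},\\0&\text{otherwise}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We have $w(X\oplus\bK_\alpha)=1$. So Lemmas~\ref{lem:weight} and \ref{lem:normal} give \eqref{eq:reduce}, and the given classes span. Map $\cH(\Lambda^\imath)$ linearly to the vector space with basis the pairs $([X],\alpha)$, sending $[M]$ to $w(M)\,([H(M)],\rho(M))$ if $M$ is admissible and to $0$ otherwise. This map kills $\cR$ by Lemma~\ref{lem:weight}, and it sends $[X\oplus\bK_\alpha]$ to $([X],\alpha)$. Hence the given classes are independent.
\end{proof}

From now on we compute modulo $\cR$. Put $\kappa_\alpha=v^{-\langle\alpha,\tau\alpha\rangle}[\bK_\alpha]$.

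\begin{lemma}\label{lem:K}
For $X\in\rep Q$ and $\alpha,\beta\in\N\I$, we have
\begin{gather}
[\bK_\alpha]*[X]=v^{\langle\tau\alpha-\alpha,|X|\rangle}[X\oplus\bK_\alpha],\qquad
[X]*[\bK_\alpha]=v^{\langle|X|,\alpha-\tau\alpha\rangle}[X\oplus\bK_\alpha],\label{eq:KX}\\
\kappa_\alpha*\kappa_\beta=v^{(\tau\alpha,\beta)+a^-(\alpha,\beta)+a^-(\beta,\alpha)}\kappa_{\alpha+\beta}.\label{eq:KK}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that one of $M,N$ is some $\bK_\alpha$. The pair $(V,\ep)$ underlying $\bK_\alpha$ is projective and injective among such pairs. So the unipotent changes of basis permute the possible blocks $\eta$ transitively. The stabilizer of $\eta=0$ is the space $\Hom_\ep(M,N)$ of graded maps commuting with $\ep$. Thus \eqref{eq:block} becomes
\[
[M]*[N]=\frac{v^{\langle|M|,|N|\rangle}}{|\Hom_\ep(M,N)|}\sum_{L\in\cE(M,N),\ \eta=0}[L].
\]
Here $|\Hom_\ep(\bK_\alpha,N)|=q^{\alpha\cdot|N|}$ and $|\Hom_\ep(M,\bK_\alpha)|=q^{|M|\cdot\tau\alpha}$. We now count the admissible $L$ with $\eta=0$. Write $\bK_\alpha=U\oplus\ep U$ and $\bK_\beta=U'\oplus\ep U'$.
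\begin{itemize}
\item For $(M,N)=(\bK_\alpha,X)$, the condition is that all $z_h$ kill $\ep U$. There are $q^{a(\alpha,|X|)}$ solutions.
\item For $(M,N)=(X,\bK_\alpha)$, the condition is that all $z_h$ have image in $\ep U$. There are $q^{a(|X|,\tau\alpha)}$ solutions.
\item For $(M,N)=(\bK_\alpha,\bK_\beta)$, the restrictions $z_h|_U$ are arbitrary. For $h\in Q^+$, they determine $z_h|_{\ep U}$ by \eqref{eq:rel}. For $h\in Q^-$, the restriction $z_h|_{\ep U}$ is an arbitrary map into $\ep U'$. There are $q^{a(\alpha,\beta+\tau\beta)+a^-(\beta,\alpha)}$ solutions.
\end{itemize}
In each case the maps induced by $x$ on $V/Z$ and $Z_0$ are zero or strictly block triangular, so $W(L)=0$. By \eqref{eq:reduce}, $[L]=[M\oplus N]$. This gives \eqref{eq:KX}, and also
\[
[\bK_\alpha]*[\bK_\beta]=v^{\langle\tau\alpha-\alpha,\beta+\tau\beta\rangle+2a^-(\beta,\alpha)}[\bK_{\alpha+\beta}].
\]
By \eqref{eq:tauEuler}, the last formula is equivalent to \eqref{eq:KK}.
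\end{proof}

The exponent in \eqref{eq:KK} is symmetric in $\alpha,\beta$ and $\tau$-invariant. So the elements $[\bK_i]$ commute with each other. They commute with each basis element up to a power of $v$, and they are not zero divisors. Hence they generate an Ore set.

\begin{definition}
The \emph{$\imath$Hall algebra} of $(Q,\tau)$ is $\iH=\big(\cH(\Lambda^\imath)/\cR\big)\big[[\bK_i]^{-1}:i\in\I\big]$.
\end{definition}

Put $\bt_i=-v^{-d_i}\kappa_{\alpha_i}$ if $\tau i=i$, and $\bt_i=\kappa_{\alpha_i}$ otherwise. For $\beta\in\Z\I$, let $\bt_\beta=\prod_i\bt_i^{\beta_i}$. By Theorem~\ref{thm:basis} and Lemma~\ref{lem:K}, the elements
\begin{equation}\label{eq:Hallbasis}
[X]*\bt_\beta\qquad(X\in\rep Q\text{ up to isomorphism},\ \beta\in\Z\I)
\end{equation}
form a basis of $\iH$, and
\begin{equation}\label{eq:tX}
\bt_\beta*[X]=v^{(\tau\beta-\beta,|X|)}[X]*\bt_\beta.
\end{equation}
The $\tau$-invariance of the exponent in \eqref{eq:KK} gives nonzero scalars $s(\beta)$ with
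\begin{equation}\label{eq:s}
\bt_\beta=s(\beta)\kappa_\beta,\qquad s(\tau\beta)=s(\beta)\qquad(\beta\in\N\I).
\end{equation}

\subsection{A multiplication formula}

Let $(\cH,\cdot)$ be the twisted Ringel-Hall algebra of $\rep Q$. It is $\N\I$-graded, and we write $|f|$ for the degree of a homogeneous element. We regard $\cH$ as a subspace of $\iH$ by \eqref{eq:Hallbasis}. Green's coproduct on $\cH$ is
\[
r([X])=\sum_{X'\subseteq X}v^{\langle|X/X'|,|X'|\rangle}[X/X']\otimes[X'],
\]
where $X'$ runs over the subrepresentations. We write $r(f)=\sum f_{(1)}\otimes f_{(2)}$ with homogeneous factors.

For $X=(V,x)$ and $Y=(V',y)$ in $\rep Q$, define
\begin{equation}\label{eq:omega}
\omega([X],[Y])=\sum_\phi\chi\Big(\sum_{h\in Q^-}\tr(\phi^{-1}y_{\tau h}\phi x_h)\Big).
\end{equation}
Here $\phi:V\to V'$ runs over the sums of $\kk_i$-linear bijections $V_i\to V'_{\tau i}$ such that $\phi x_h=y_{\tau h}\phi$ for $h\in Q^+$. We extend $\omega$ bilinearly to $\cH$. It pairs $\cH_\beta$ with $\cH_{\tau\beta}$ only.

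\begin{lemma}\label{lem:omega}
The form $\omega$ is symmetric and nondegenerate. If $Q^-=\emptyset$, it is also nondegenerate on the span of the nilpotent classes.
\end{lemma}

\begin{proof}
For the symmetry, replace $(\phi,h)$ by $(\phi^{-1},\tau h)$. Now fix $V$, take $V'_{\tau i}=V_i$, and put $G=\prod_i\mathrm{GL}_{\kk_i}(V_i)$. Then $\omega([X],[Y])=\sum_{g\in G}\Omega(gxg^{-1},y)$, where
\[
\Omega(x,y)=\prod_{h\in Q^+}\delta_{x_h,y_{\tau h}}\prod_{h\in Q^-}\chi(\tr(y_{\tau h}x_h)).
\]
By \eqref{eq:trace}, the matrix $\Omega$ is a tensor product of identity matrices and character tables of finite abelian groups. So it is invertible. If $\sum c_X[X]$ has degree $|V|$ and lies in the radical of $\omega$, then $\Omega$ kills the function $x\mapsto c_{(V,x)}|\Aut(V,x)|$. Hence all $c_X$ vanish. If $Q^-=\emptyset$, then $\omega([X],[Y])$ counts the isomorphisms from $X$ to the $\tau$-twist of $Y$, which gives the last claim.
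\end{proof}

\begin{proposition}\label{prop:mult}
For $f,g\in\cH$, we have in $\iH$
\begin{equation}\label{eq:mult}
f*g=\sum v^{-(|f_{(1)}|,\,|f_{(2)}|+|g_{(1)}|)}\,\omega(f_{(1)},g_{(2)})\,(f_{(2)}\cdot g_{(1)})*\kappa_{|f_{(1)}|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=[X]$ and $g=[Y]$, with $X=(V,x)$ and $Y=(V',y)$. An element $L_{\eta,z}$ of $\cE(X,Y)$ is given by an arbitrary $z$ and by $\eta$ with $\eta x_h=y_{\tau h}\eta$ for $h\in Q^+$. There are $q^{a(|X|,|Y|)}$ choices of $z$. Write $\mathbb E_z$ for the average over them. Then \eqref{eq:block} and its analogue for $\rep Q$ read
\begin{equation}\label{eq:average}
[X]*[Y]=v^{-\langle|X|,|Y|\rangle}\sum_\eta\mathbb E_z[L_{\eta,z}],\qquad
[X]\cdot[Y]=v^{-\langle|X|,|Y|\rangle}\,\mathbb E_z[L_{0,z}].
\end{equation}

For $L=L_{\eta,z}$ we have $Z=V'\oplus\Ker\eta$ and $Z_0=\Img\eta$. So $L$ is admissible exactly when $X'=\Ker\eta$ and $Y'=\Img\eta$ are subrepresentations of $X$ and $Y$. Fix such $X',Y'$, and put
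\[
\gamma=|X/X'|=\tau|Y'|,\qquad\mu=|X'|,\qquad\lambda=|Y/Y'|.
\]
The maps $\eta$ with this kernel and image correspond to the maps $\phi$ in the definition of $\omega([X/X'],[Y'])$, and $w(L)$ is the corresponding summand of \eqref{eq:omega}. Also $\rho(L)=\gamma$. The homology $H(L)$ is the extension of $X'$ by $Y/Y'$ whose off-diagonal block is induced by $z$. This block is the image of $z$ under a surjective linear map, so it is uniformly distributed. Thus $\mathbb E_z[H(L)]=v^{\langle\mu,\lambda\rangle}[X']\cdot[Y/Y']$.

By \eqref{eq:reduce}, \eqref{eq:KX} and \eqref{eq:average}, the pair $(X',Y')$ contributes
\[
v^{m}\,\omega([X/X'],[Y'])\,([X']\cdot[Y/Y'])*\kappa_\gamma
\]
to $[X]*[Y]$, where
\begin{align*}
m&=-\langle\mu+\gamma,\lambda+\tau\gamma\rangle+\langle\mu,\lambda\rangle-\langle\mu+\lambda,\gamma-\tau\gamma\rangle+\langle\gamma,\tau\gamma\rangle\\
&=\langle\gamma,\mu\rangle+\langle\lambda,\tau\gamma\rangle-(\gamma,\mu+\lambda).
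\end{align*}
The first two terms of the last line are the exponents in $r([X])$ and $r([Y])$. This gives \eqref{eq:mult}.
\end{proof}

\begin{example}
Let $Q$ be $1\to2$, with $d_1=d_2=1$ and $\tau1=2$. Its arrow is fixed by $\tau$ and lies in $Q^-$. This is type $\mathrm{AIII}_2$. If $P$ is the indecomposable representation of dimension $\alpha_1+\alpha_2$, then
\begin{align*}
[S_1]*[S_2]&=v^{-1}[S_1\oplus S_2]+v^{-1}(q-1)[P]+v(q-1)[\bK_1],\\
[S_2]*[S_1]&=[S_1\oplus S_2]+(q-1)[\bK_2].
\end{align*}
The character first matters in degree $2\alpha_1+2\alpha_2$. For instance, the coefficient of $\kappa_{\alpha_1+\alpha_2}$ in $[P]*[P]$ is $\sum_{\phi_1,\phi_2\in\kk^\times}\chi(\phi_2/\phi_1)=1-q$.
\end{example}

\subsection{Comparison with semi-derived Hall algebras}

Let $\iHn$ be the span of the elements \eqref{eq:Hallbasis} with $X$ nilpotent. It is a subalgebra by \eqref{eq:tX} and \eqref{eq:mult}.

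\begin{proposition}\label{prop:compare}
If $Q^-=\emptyset$ and all $d_i=1$, then $[M]\mapsto[M]$ identifies the complexified $\imath$Hall algebra of \cite{LW20} with $\iHn$.
\end{proposition}

\begin{proof}
Here all $\imath$modules are admissible of weight $1$. Call $K$ acyclic if $H(K)=0$. By \cite[Corollary 2.12]{LW20}, a nilpotent $\imath$module has finite projective dimension exactly when it is acyclic. So the algebra of \cite[\S3]{LW20} is obtained from the twisted Ringel-Hall algebra of nilpotent $\imath$modules by imposing the following relations, and then inverting the acyclic classes:
\begin{itemize}
\item $[K]=[K']$, for acyclic $K,K'$ with isomorphic underlying pairs $(V,\ep)$;
\item $[L]=[K\oplus M]$, for exact sequences $0\to K\to L\to M\to0$ with $K$ acyclic.
\end{itemize}
The two sides of each relation have isomorphic homology and the same $\rho$. By \eqref{eq:reduce}, the relations hold in $\iHn$, and the acyclic classes are invertible there. So $[M]\mapsto[M]$ defines a homomorphism. By \cite[Theorem 3.6]{LW20}, its source has a basis consisting of the products of the classes of nilpotent $X\in\rep Q$ with the Laurent monomials in the $[\bK_i]$. This basis is sent to a basis of $\iHn$.
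\end{proof}

\section{Quantum symmetric pairs of Borcherds type}
\label{sec:iQG}

In this section, we define $\imath$quantum groups for Borcherds data at $v=\sqrt q$, and characterize them by their action on a module.

\subsection{Borcherds data and half quantum groups}

We keep the lattice $\Z\I$ with its form $(\cdot,\cdot)$ and involution $\tau$.

\begin{definition}
A \emph{Borcherds datum} is a countable set $\J$ with an involution $\tau$, together with nonzero $\alpha_j\in\N\I$ and positive integers $d_j$, for $j\in\J$. Writing $c_{jl}=(\alpha_j,\alpha_l)/d_j$, we require:
\begin{enumerate}
\item $\alpha_{\tau j}=\tau\alpha_j$ and $d_{\tau j}=d_j$;
\item $c_{jl}\le0$ for $j\ne l$;
\item if $c_{jj}>0$, then $c_{jj}=2$ and $c_{jl}\in\Z$ for all $l$.
\end{enumerate}
An index $j$ is \emph{real} if $c_{jj}=2$, and \emph{imaginary} otherwise.
\end{definition}

The $\alpha_j$ need not be distinct. The vertex set $\I$ is itself a Borcherds datum.

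Put $v_j=v^{d_j}$ and $[n]_j=(v_j^n-v_j^{-n})/(v_j-v_j^{-1})$. For a symbol $\theta_j$ indexed by $j$, put $\theta_j^{(n)}=\theta_j^n/[n]_j!$. Call $(j,l)$ a \emph{Serre pair} if $j\ne l$, and $j$ is real or $c_{jl}=0$. Let $\ff=\ff_\J$ be the algebra generated by $\theta_j$ $(j\in\J)$, with the relations
\[
S_{jl}(\theta):=\sum_{m+n=1-c_{jl}}(-1)^m\theta_j^{(m)}\theta_l\theta_j^{(n)}=0\qquad\text{for all Serre pairs }(j,l).
\]
It is graded by $\N\J$. An element $y\in\ff_\nu$ has \emph{length} $\sum\nu_j$, and we put $|y|=\sum\nu_j\alpha_j\in\N\I$. The involution $\tau$ acts on $\ff$ by permuting the generators.

We recall some standard constructions from \cite[Chapter 1]{Lus93}. Tensor squares are given the twisted product
\begin{equation}\label{eq:twisted}
(y_1\otimes y_2)(y_3\otimes y_4)=v^{(|y_2|,|y_3|)}y_1y_3\otimes y_2y_4.
\end{equation}
The free algebra on the $\theta_j$ has a multiplicative coproduct $r$ for which each $\theta_j$ is primitive, that is, $r(\theta_j)=\theta_j\otimes1+1\otimes\theta_j$. The elements $S_{jl}(\theta)$ are primitive too, so $r$ descends to $\ff$. Let $r_j(y)\otimes\theta_j$ and $\theta_j\otimes{}_jr(y)$ be the components of $r(y)$ in $\ff\otimes\theta_j$ and $\theta_j\otimes\ff$. Then
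\[
r_j(yy')=yr_j(y')+v^{(\alpha_j,|y'|)}r_j(y)y',\qquad
{}_jr(yy')={}_jr(y)y'+v^{(\alpha_j,|y|)}y\,{}_jr(y').
\]
There is a graded symmetric bilinear form on $\ff$ with $\{1,1\}=1$, $\{\theta_j,\theta_l\}=\delta_{jl}$ and $\{y'y'',y\}=\{y'\otimes y'',r(y)\}$. In particular, $\{y'\theta_j,y\}=\{y',r_j(y)\}$.

The next lemma is the quantum Gabber-Kac theorem; compare \cite{SV01}. We give a proof which covers our data and our value of $v$.

\begin{lemma}\label{lem:GK}
The primitive elements of $\ff$ are the linear combinations of the $\theta_j$, and the form $\{\cdot,\cdot\}$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose that $y\in\ff_\nu$ is nonzero, primitive and of length at least $2$. Put $\beta=|y|$. Then $r_j(y)={}_jr(y)=0$ for all $j$.

We first show that $(\alpha_j,\beta)\le0$ for each real $j$. Define $D(g)=\theta_jg-v^{(\alpha_j,|g|)}g\theta_j$ for homogeneous $g\in\ff$. Direct computation shows that $D$ preserves $\Ker r_j$, and that
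\[
D(gg')=D(g)g'+v^{(\alpha_j,|g|)}gD(g'),\qquad
{}_jr(Dg)=(1-v^{2(\alpha_j,|g|)})g+v_j^2D({}_jr(g)).
\]
Let $\ff[j]\subseteq\Ker r_j$ be the subalgebra generated by the $D^n(\theta_l)$, for $l\ne j$ and $n\ge0$. The Serre relations say that $D^{1-c_{jl}}(\theta_l)=0$, so $D$ is locally nilpotent on $\ff[j]$. The space $\sum_n\ff[j]\theta_j^n$ is a left ideal containing $1$, so it equals $\ff$. For $g_n\in\ff[j]$, the operator $r_j^N$ sends $\sum_{n\le N}g_n\theta_j^n$ to a nonzero multiple of $g_N$. Hence $\Ker r_j=\ff[j]$, and $D^ny=0$ for large $n$. On the other hand, ${}_jr(D^ny)=e_nD^{n-1}y$ for $n\ge1$, where
\[
e_0=0,\qquad e_{n+1}=1-v^{2(\alpha_j,\beta+n\alpha_j)}+v_j^2e_n.
\]
If $(\alpha_j,\beta)>0$, then $e_n<0$ for all $n\ge1$, so no $D^ny$ vanishes. Therefore $(\alpha_j,\beta)\le0$.

The connected braided bialgebra $\ff$ has an antipode $\mathsf S$. It satisfies $\mathsf S(gg')=v^{(|g|,|g'|)}\mathsf S(g')\mathsf S(g)$ and acts by $-1$ on primitive elements. So $\mathsf S^2$ acts on $\ff_\nu$ by $v^m$, where $m=\sum_j\nu_j(\alpha_j,\beta-\alpha_j)$. Since $\mathsf S^2y=y$, we have $m=0$. For $j$ in the support of $\nu$, the $j$th summand of $m$ is negative if $j$ is real, and nonpositive if $j$ is imaginary. Hence the support consists of mutually orthogonal imaginary indices, and $c_{jj}=0$ whenever $\nu_j\ge2$. So $y$ is a nonzero multiple of the monomial $\prod\theta_j^{\nu_j}$ in commuting generators. For $j$ in the support, $r_j$ sends this monomial to $\nu_j$ times the monomial with one factor $\theta_j$ removed. The latter is nonzero, because $\ff$ has a character equal to $1$ on the generators in the support and to $0$ on the others. This contradicts $r_j(y)=0$, and proves the first claim.

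A nonzero homogeneous element of minimal length in the radical of $\{\cdot,\cdot\}$ would be primitive and of length at least $2$. So the radical is zero.
\end{proof}

\subsection{The $\imath$quantum groups $\tUi_\J$}

The algebra $\tU=\tU_\J$ is generated by $E_j,F_j$ $(j\in\J)$ and two commuting copies $\{K_\beta\}$, $\{K'_\beta\}$ of the group $\Z\I$. Its relations are
\begin{gather*}
K_\beta E_j=v^{(\beta,\alpha_j)}E_jK_\beta,\qquad K_\beta F_j=v^{-(\beta,\alpha_j)}F_jK_\beta,\\
K'_\beta E_j=v^{-(\beta,\alpha_j)}E_jK'_\beta,\qquad K'_\beta F_j=v^{(\beta,\alpha_j)}F_jK'_\beta,\\
E_jF_l-F_lE_j=\delta_{jl}\frac{K_{\alpha_j}-K'_{\alpha_j}}{v_j-v_j^{-1}},
\end{gather*}
and $S_{jl}(E)=S_{jl}(F)=0$ for all Serre pairs. We use two standard facts; see \cite[Chapter 3]{Lus93} and \cite{Ka95,SV01}. First, multiplication gives a triangular decomposition $\tU\cong\ff\otimes\CC[\Z\I\times\Z\I]\otimes\ff$. Second, $\tU$ is a Hopf algebra in which $K_\beta,K'_\beta$ are group-like and
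\[
\Delta(E_j)=E_j\otimes1+K_{\alpha_j}\otimes E_j,\qquad\Delta(F_j)=1\otimes F_j+F_j\otimes K'_{\alpha_j}.
\]

Following the Kac-Moody case \cite{LW19}, let $\tUi_\J$ be the subalgebra generated by
\[
B_j=F_j+\tE_j\quad(j\in\J),\qquad\tk_\beta=K_\beta K'_{\tau\beta}\quad(\beta\in\Z\I),\qquad\text{where }\tE_j=E_{\tau j}K'_{\alpha_j}.
\]
Write $\tk_j=\tk_{\alpha_j}$, and let $\cT$ be the span of the $\tk_\beta$. We have
\begin{gather}
\tk_0=1,\qquad\tk_\beta\tk_\gamma=\tk_{\beta+\gamma},\qquad\tk_\beta B_j=v^{(\tau\beta-\beta,\alpha_j)}B_j\tk_\beta,\label{eq:torus}\\
\Delta(B_j)=B_j\otimes K'_{\alpha_j}+1\otimes F_j+\tk_{\tau j}\otimes\tE_j.\notag
\end{gather}
So $\Delta(\tUi_\J)\subseteq\tUi_\J\otimes\tU$. The \emph{universal $\imath$quantum group} of $(Q,\tau)$ is $\tUi=\tUi_\I$.

\subsection{The module $\cP$}
\label{subsec:P}

We have
\[
\tE_{j_1}\cdots\tE_{j_n}=v^{-\sum_{s<t}(\alpha_{j_s},\tau\alpha_{j_t})}E_{\tau j_1}\cdots E_{\tau j_n}K'_{\alpha_{j_1}+\dots+\alpha_{j_n}},
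\]
and the exponent does not depend on the order of the indices. So $\theta_j\mapsto\tE_j$ defines an algebra embedding $y\mapsto y^+$ of $\ff$ in $\tU$. Let $y\mapsto y^-$ be the embedding with $\theta_j\mapsto F_j$. Then $\tU=\ff^+\otimes\cT\otimes\CC[K'_\gamma:\gamma\in\Z\I]\otimes\ff^-$, and
\begin{equation}\label{eq:FE}
F_j\tE_l=v^{-(\alpha_j,\alpha_l)}\tE_lF_j-\delta_{l,\tau j}\frac{\tk_j-K'_{\alpha_j+\tau\alpha_j}}{v_j-v_j^{-1}}.
\end{equation}
Put
\[
\cD=\bigoplus_{\gamma\in\N\I}\ff^+\cT K'_\gamma\ff^-,\qquad
\cD_+=\bigoplus_{0\ne\gamma\in\N\I}\ff^+\cT K'_\gamma\ff^-.
\]
By \eqref{eq:FE}, $\cD$ is a subalgebra containing $\tUi_\J$, and $\cD_+$ is the ideal of $\cD$ generated by the $K'_\gamma$ with $0\ne\gamma\in\N\I$. Checking on generators, we get
\begin{equation}\label{eq:Dcoideal}
\Delta(\cD)\subseteq\cD\otimes\tU,\qquad\Delta(\cD_+)\subseteq\cD_+\otimes\tU.
\end{equation}

Consider the left $\cD$-module $\cP=\cP_\J=\cD/(\cD_++\sum_j\cD F_j)$. We identify it with $\ff\otimes\cT$, so that $y\otimes t$ is the class of $y^+t$. Then $\tE_j$ acts by left multiplication by $\theta_j$. Computing the action of $F_j$ from \eqref{eq:FE}, we obtain
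\begin{align}
\tk_\beta(y\otimes t)&=v^{(\tau\beta-\beta,|y|)}\,y\otimes\tk_\beta t,\label{eq:actk}\\
B_j(y\otimes t)&=\theta_jy\otimes t-\frac{v^{-(\alpha_j,|y|-\tau\alpha_j)}}{v_j-v_j^{-1}}\,r_{\tau j}(y)\otimes\tk_jt.\label{eq:actB}
\end{align}

\begin{lemma}\label{lem:ann}
The annihilator of $\cP$ in $\cD$ is $\cD_+$.
\end{lemma}

\begin{proof}
The ideal $\cD_+$ acts by zero. Let $u=\sum_pg_py_p^-$ be a nonempty finite sum, where $0\ne g_p\in\ff^+\cT$ and the $y_p\in\ff$ are linearly independent and $\N\J$-homogeneous. We must show that $u$ acts nontrivially. Say $y_1\in\ff_\nu$ has minimal length among the $y_p$, and let $y\in\ff_{\tau\nu}$. If $y_p\notin\ff_\nu$, then $y_p^-(y\otimes1)=0$ for degree reasons. If $y_p\in\ff_\nu$, then iterating the second term of \eqref{eq:actB} gives
\[
y_p^-(y\otimes1)=c_\nu\{\tau y_p,y\}\,(1\otimes\tk_{|y_1|}),
\]
where $c_\nu\ne0$ depends only on $\nu$. By Lemma~\ref{lem:GK}, we can choose $y$ so that $\{\tau y_p,y\}=\delta_{p1}$. Then $u(y\otimes1)$ is the class of $c_\nu g_1\tk_{|y_1|}$, which is nonzero.
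\end{proof}

\subsection{A recognition criterion}

Let $\cF$ be the algebra with generators $B_j,\tk_\beta$ and only the relations \eqref{eq:torus}. It is a free right $\cT$-module on the words in the $B_j$, and we filter it by the length of words.

\begin{proposition}\label{prop:recognize}
Suppose that $\cP$ has an associative product with unit $\mathbf1=1\otimes1$, for which all the operators \eqref{eq:actk}--\eqref{eq:actB} are left multiplications.
\begin{enumerate}
\item The map $\varphi:\tUi_\J\to\cP$, $u\mapsto u\mathbf1$, is an algebra isomorphism.
\item For each Serre pair, let $R_{jl}\in\cF$ have length less than $2-c_{jl}$ and satisfy $(S_{jl}(B)-R_{jl})\mathbf1=0$. Then $\tUi_\J$ is the quotient of $\cF$ by the relations $S_{jl}(B)=R_{jl}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $u\in\tUi_\J$ acts by a left multiplication, which must be multiplication by $u\mathbf1$. So $\varphi$ is an algebra homomorphism, and its kernel is $\cN=\tUi_\J\cap\cD_+$ by Lemma~\ref{lem:ann}. By \eqref{eq:actB},
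\begin{equation}\label{eq:triangular}
B_{j_1}\cdots B_{j_n}t\,\mathbf1=\theta_{j_1}\cdots\theta_{j_n}\otimes t+(\text{terms of length less than }n).
\end{equation}
Hence $\varphi$ is surjective, and elements $R_{jl}$ as in (2) exist.

Choose words which give a basis of $\ff$. By induction on length, these words times the $\tk_\beta$ span $\cF$ modulo the ideal generated by the elements $S_{jl}(B)-R_{jl}$. By \eqref{eq:triangular}, they map to a basis of $\cP$. So the elements $S_{jl}(B)-R_{jl}$ generate the kernel of $\cF\to\cP$, and their images generate $\cN$. Both claims will follow from $\cN=0$.

We first show that the counit $\epsilon$ of $\tU$ kills $\cN$. We have $\epsilon(B_j)=0$ and $\epsilon(\tk_\beta)=1$. Grade $\cF$ and $\cP$ by the group $\Z\J/\langle j+\tau j:j\in\J\rangle$, with $B_j,\theta_j$ in degree $j$ and $\cT$ in degree $0$. The map $\cF\to\cP$ is graded by \eqref{eq:actB}. So we may choose $R_{jl}$ homogeneous of degree $(1-c_{jl})j+l$. If this degree is nonzero, then $\epsilon$ kills $S_{jl}(B)-R_{jl}$. The degree is zero only if $l=\tau j$ and $c_{jl}=0$. In that case \eqref{eq:actB} allows the choice
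\[
S_{jl}(B)-R_{jl}=B_{\tau j}B_j-B_jB_{\tau j}-\frac{\tk_j-\tk_{\tau j}}{v_j-v_j^{-1}},
\]
and $\epsilon$ kills this element too. Thus $\epsilon(\cN)=0$.

By \eqref{eq:Dcoideal},
\[
\Delta(\cN)\subseteq(\tUi_\J\otimes\tU)\cap(\cD_+\otimes\tU)=\cN\otimes\tU.
\]
So every $u\in\cN$ satisfies $u=(\epsilon\otimes\mathrm{id})\Delta(u)=0$.
\end{proof}

\section{$\imath$Hall algebras as $\imath$quantum groups}
\label{sec:main}

In this section, we apply Proposition~\ref{prop:recognize} to the $\imath$Hall algebra. We treat two cases together:
\begin{enumerate}
\item[(A)] $(Q,\tau)$ is arbitrary, $\cH$ is the Ringel-Hall algebra of $\rep Q$, and $\widetilde\cH=\iH$;
\item[(B)] $Q^-=\emptyset$, $\cH$ is the Ringel-Hall algebra of nilpotent representations, and $\widetilde\cH=\iHn$.
\end{enumerate}
In both cases the graded pieces of $\cH$ are finite-dimensional, and $\omega$ is nondegenerate on $\cH$.

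\subsection{Primitive elements}

Green's theorem \cite{Gr95} states that $r:\cH\to\cH\otimes\cH$ is an algebra homomorphism for the product \eqref{eq:twisted}. Moreover, $r$ is adjoint to the multiplication for the positive definite Hermitian form in which the classes $[X]$ are orthogonal and $\|[X]\|^2=|\Aut X|$. Let $\Prim_\beta$ be the space of primitive elements of degree $\beta\ne0$, and put $\cH_+=\bigoplus_{\beta\ne0}\cH_\beta$. Adjointness gives an orthogonal decomposition
\begin{equation}\label{eq:prim}
\cH_\beta=\Prim_\beta\oplus(\cH_+\cdot\cH_+)_\beta.
\end{equation}
For $\theta\in\Prim_\beta$ and homogeneous $g\in\cH$, the formula \eqref{eq:mult} becomes
\begin{equation}\label{eq:primmult}
\theta*g=\theta\cdot g+v^{-(\beta,|g|-\tau\beta)}\sum\omega(\theta,g_{(2)})\,g_{(1)}*\kappa_\beta.
\end{equation}

\begin{lemma}\label{lem:primpair}
We have $\omega(\Prim_\beta,\cH_+\cdot\cH_+)=0$, and $\omega$ is a perfect pairing between $\Prim_\beta$ and $\Prim_{\tau\beta}$.
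\end{lemma}

\begin{proof}
Let $\pr$ be the projection of $\widetilde\cH$ onto the span of the $\bt_\gamma$ which kills the basis elements \eqref{eq:Hallbasis} with $X\ne0$. It commutes with right multiplication by $\bt_\gamma$. By \eqref{eq:mult}, $\pr(f*g)=\omega(f,g)\kappa_{|f|}$ for homogeneous $f,g\in\cH$.

Let $\theta\in\Prim_\beta$, and let $f,g\in\cH_+$ be homogeneous with $|f|+|g|=\tau\beta$. Since $|f|<\tau\beta$, \eqref{eq:primmult} gives $\theta*f=\theta\cdot f$. Hence $\pr((\theta*f)*g)=0$, as $\omega(\theta\cdot f,g)=0$ for degree reasons. On the other hand, $f*g-f\cdot g$ is a sum of terms $f'*\kappa_\gamma$ with $|f'|<\tau\beta$. Hence $\pr(\theta*(f*g))=\omega(\theta,f\cdot g)\kappa_\beta$. Associativity gives the first claim. The second follows from it, \eqref{eq:prim} and Lemma~\ref{lem:omega}.
\end{proof}

For $i\in\I$, define primitive elements
\begin{equation}\label{eq:thetai}
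\theta_i=\frac{-1}{v_i^2-1}[S_i]\quad(i\in\I_\tau),\qquad
\theta_i=\frac{v_i}{v_i^2-1}[S_i]\quad(i\notin\I_\tau).
\end{equation}

\begin{proposition}\label{prop:datum}
There are a Borcherds datum $\J\supseteq\I$ and a basis $(\theta_j)_{j\in\J}$ of $\bigoplus_\beta\Prim_\beta$ extending \eqref{eq:thetai}, with $|\theta_j|=\alpha_j$, such that:
\begin{enumerate}
\item $\tau j=j$ if and only if $\tau\alpha_j=\alpha_j$, and
\begin{equation}\label{eq:normalize}
\omega(\theta_j,\theta_l)=-\delta_{l,\tau j}\frac{s(\alpha_j)}{v_j-v_j^{-1}};
\end{equation}
\item every $j\in\J\setminus\I$ is imaginary and has $d_j=1$;
\item the $\theta_j$ define an isomorphism $\ff_\J\to\cH$ and an embedding $\ff_\I\to\cH$, both compatible with $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\omega([S_i],[S_{\tau i}])=v_i^2-1$. Also $s(\alpha_i)=-v_i^{-1}$ if $\tau i=i$, and $s(\alpha_i)=1$ otherwise. So \eqref{eq:normalize} holds on $\I$. By Lemma~\ref{lem:primpair}, the $\omega$-orthogonal complement of the $\theta_i$ in $\bigoplus_\beta\Prim_\beta$ is a graded space on which $\omega$ is symmetric and nondegenerate. In each degree $\beta=\tau\beta$, choose an $\omega$-orthogonal basis of this space, and let $\tau$ fix its indices. For each pair of degrees $\beta\ne\tau\beta$, choose dual bases, and let $\tau$ exchange the indices of dual vectors. Put $d_j=1$ for the new indices. Since $s(\tau\beta)=s(\beta)$, we can rescale the new vectors so that \eqref{eq:normalize} holds.

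(2) The rest of the argument is that of \cite{SV01}. Let $\theta\in\Prim_\beta$ and $\theta'\in\Prim_\gamma$ be orthonormal for the Hermitian form. Green's theorem gives
\[
0\le\|\theta\cdot\theta'-\theta'\cdot\theta\|^2=2-2v^{(\beta,\gamma)}.
\]
If $j\ne l$, such a pair exists in degrees $\alpha_j,\alpha_l$, so $(\alpha_j,\alpha_l)\le0$. If $j\notin\I$, then $(\alpha_j,\alpha_i)\le0$ for all $i\in\I$, and hence $(\alpha_j,\alpha_j)\le0$. For $i\in\I$ we have $c_{ii}\in\{2,0,-2,\dots\}$ and $(\alpha_i,\Z\I)\subseteq d_i\Z$. So $\J$ is a Borcherds datum.

(3) In $\cH$, the element $S_{jl}(\theta)$ is primitive and lies in $\cH_+\cdot\cH_+$. It vanishes by \eqref{eq:prim}. So both maps are defined and commute with $r$, and $\ff_\J\to\cH$ is onto by \eqref{eq:prim}. A nonzero element of minimal $\N\I$-degree in either kernel would be primitive. By Lemma~\ref{lem:GK}, it would give a linear relation among the $\theta_j$ in $\cH$. So both kernels are zero.
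\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{thm:main}
In each of the cases {\rm(A)} and {\rm(B)}, let $\J$ and $(\theta_j)$ be as in Proposition~\ref{prop:datum}. Then the assignments
\[
B_j\mapsto\theta_j,\qquad\tk_\beta\mapsto\bt_\beta
\]
define an algebra isomorphism $\tUi_\J\to\widetilde\cH$. Taken for $j\in\I$ only, they define an injective algebra homomorphism $\widetilde\psi:\tUi\to\iHn$. Its image is the subalgebra generated by the $[S_i]$ and the $[\bK_i]^{\pm1}$.
\end{theorem}

\begin{proof}
Identify $\ff_\J$ with $\cH$. By \eqref{eq:Hallbasis}, the map
\[
\cP_\J=\ff_\J\otimes\cT\longrightarrow\widetilde\cH,\qquad y\otimes\tk_\beta\mapsto y*\bt_\beta,
\]
is a linear isomorphism. By \eqref{eq:tX}, it carries the operator \eqref{eq:actk} to left multiplication by $\bt_\beta$.

By Lemma~\ref{lem:primpair} and \eqref{eq:normalize}, the functional $\omega(\theta_j,\cdot)$ kills every word in the generators except $\theta_{\tau j}$. Hence
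\[
\sum\omega(\theta_j,y_{(2)})\,y_{(1)}=-\frac{s(\alpha_j)}{v_j-v_j^{-1}}\,r_{\tau j}(y).
\]
Substituting this in \eqref{eq:primmult} and using \eqref{eq:s}, we get
\begin{equation}\label{eq:final}
\theta_j*y=\theta_j\cdot y-\frac{v^{-(\alpha_j,|y|-\tau\alpha_j)}}{v_j-v_j^{-1}}\,r_{\tau j}(y)*\bt_{\alpha_j}.
\end{equation}
So the operator \eqref{eq:actB} is carried to left multiplication by $\theta_j$. Proposition~\ref{prop:recognize} now gives $\tUi_\J\cong\widetilde\cH$.

By \eqref{eq:tX} and \eqref{eq:final}, the subspace $\cP_\I=\ff_\I\otimes\cT$ of $\widetilde\cH$ is stable under left multiplication by the $\theta_i$ $(i\in\I)$ and the $\bt_\beta$. By induction on length, it is spanned by products of these elements. So it is the subalgebra they generate, and it lies in $\iHn$. Applying Proposition~\ref{prop:recognize} to the datum $\I$ gives $\tUi\cong\cP_\I$.
\end{proof}

\subsection{A Serre presentation of the $\imath$Hall algebra}

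For $\tau j=j$, we use the $\imath$divided powers of \cite[\S4.3]{LW20}. If $m=2p+e$ with $e\in\{0,1\}$, they are
\[
B_{j,\bar1}^{(m)}=\frac{B_j^e}{[m]_j!}\prod_{n=1}^p\big(B_j^2-v_j[2n-1]_j^2\,\tk_j\big),\qquad
B_{j,\bar0}^{(m)}=\frac{B_j^e}{[m]_j!}\prod_{n=1}^p\big(B_j^2-v_j[2n-2+2e]_j^2\,\tk_j\big).
\]
Put $(z;z)_n=\prod_{p=1}^n(1-z^p)$.

\begin{corollary}\label{cor:Serre}
Fix parities $\bar p_j\in\Z/2\Z$. The algebra $\widetilde\cH\cong\tUi_\J$ is presented by the generators $B_j$ $(j\in\J)$ and $\tk_\beta$ $(\beta\in\Z\I)$, the relations \eqref{eq:torus}, and one further relation for each Serre pair $(j,l)$. With $c=c_{jl}$ and sums over $m+n=1-c$, this relation is
\begin{align}
\sum(-1)^mB_j^{(m)}B_lB_j^{(n)}&=0\qquad\text{if }\tau j\ne j,l,\label{eq:S1}\\
\sum(-1)^mB_{j,\bar p_j}^{(m)}B_lB_{j,\bar p_j+\bar c}^{(n)}&=0\qquad\text{if }\tau j=j,\label{eq:S2}
\end{align}
and, if $\tau j=l$,
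\begin{equation}\label{eq:S3}
\sum(-1)^{m+c}B_j^{(m)}B_{\tau j}B_j^{(n)}
=B_j^{(-c)}\,\frac{v_j^{c}(v_j^{-2};v_j^{-2})_{-c}\,\tk_j-(v_j^2;v_j^2)_{-c}\,\tk_{\tau j}}{v_j-v_j^{-1}}.
\end{equation}
The same statement with $\I$ in place of $\J$ gives a presentation of $\tUi$.
\end{corollary}

\begin{proof}
Each relation has leading term $\pm S_{jl}(B)$. By Proposition~\ref{prop:recognize}(2), it suffices to check it on $\mathbf1\in\cP$, using \eqref{eq:actB}.

In \eqref{eq:S1}, all the derivation terms vanish, and we get $S_{jl}(\theta)\otimes1=0$.

For \eqref{eq:S3} and $m+n=1-c$, we compute
\[
B_j^mB_{\tau j}B_j^n\mathbf1=\theta_j^m\theta_{\tau j}\theta_j^n\otimes1
-\theta_j^{-c}\otimes\frac{v_j^{(c-2)n+1-m}[m]_j\,\tk_j+v_j^{(1-c)(n-1)}[n]_j\,\tk_{\tau j}}{v_j-v_j^{-1}}.
\]
Multiply by $(-1)^{m+c}/([m]_j![n]_j!)$ and sum. The relation then follows from the binomial identities
\[
\sum_{n=0}^{N}(-1)^nv_j^{\pm(N+1)n}\qbinom{N}{n}_j=(v_j^{\pm2};v_j^{\pm2})_N,\qquad N=-c.
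\]

For $c=0$, the relation \eqref{eq:S2} is checked in the same way as \eqref{eq:S1}. Otherwise $j$ is real, and the left side sends $\mathbf1$ to
\[
S_{jl}(\theta)\otimes1+\sum_{\substack{m+n+2p=1-c\\p\ge1}}g_{mn}(v_j)\,\theta_j^m\theta_l\theta_j^n\otimes\tk_j^{\,p}.
\]
By \eqref{eq:actB}, the $g_{mn}$ are rational functions, regular at $v_j$, which depend only on $c$ and $\bar p_j$. So they can be computed for the rank two Cartan matrix with both off-diagonal entries $c$, with $\tau=\mathrm{id}$, and with $v$ an indeterminate. The construction of $\cP$ in \S\ref{subsec:P} applies in that setting. There \eqref{eq:S2} is the $\imath$Serre relation, which holds by \cite[Theorem 3.1]{CLW21} in the form \cite[Theorem 4.2]{LW20}. The words $\theta_j^m\theta_l\theta_j^n$ with $m+n<1-c$ are linearly independent. Hence all $g_{mn}$ vanish.
\end{proof}

In Kac-Moody type, \eqref{eq:S3} is the relation of Balagovi\'c and Kolb \cite{BK15}. For the Cartan matrices in \cite{LW20,LS24}, our presentation of $\tUi$ is that of \cite[Theorem 4.2]{LW20} at $v=\sqrt q$, and the map $\widetilde\psi$ is defined over $\Q(\sqrt q)$. In view of Proposition~\ref{prop:compare}, Theorem~\ref{thm:main} therefore contains the embedding theorems of those papers.

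\subsection{Further consequences}

\begin{corollary}
If the Cartan matrix of $Q$ is of finite type, then $\widetilde\psi:\tUi\to\iH$ is an isomorphism. So every quasi-split universal $\imath$quantum group of finite type, at $v=\sqrt q$, is an $\imath$Hall algebra.
\end{corollary}

\begin{proof}
The form $(\cdot,\cdot)$ is positive definite. So there are no imaginary indices, and $\J=\I$. The second claim follows from Lemma~\ref{lem:exist}.
\end{proof}

For orientations preserved by $\tau$, Fourier transforms of $\imath$Hall algebras were studied by Lu and Pan \cite{LPa}. Theorem~\ref{thm:main} lets us compare all orientations.

\begin{corollary}
Up to isomorphism, $\iH$ depends only on the underlying graph of $Q$, the integers $d_i$, the action of $\tau$ on $\I$, and $q$. It does not depend on the orientation, on the action of $\tau$ on the arrows, or on $\chi$.
\end{corollary}

\begin{proof}
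Fix $V$ of dimension $\beta$. In case (A), $\dim\cH_\beta$ is the dimension of the space of $\prod_i\mathrm{GL}_{\kk_i}(V_i)$-invariant functions on $\bigoplus_{h:i\to j}\Hom_{\kk_h}(V_i,V_j)$. By \eqref{eq:trace}, reversing an arrow replaces one summand by its dual. The Fourier transform in that summand is equivariant, so $\dim\cH_\beta$ is unchanged.

By Proposition~\ref{prop:datum}(3), $\dim(\cH_+\cdot\cH_+)_\beta$ is determined by the form $(\cdot,\cdot)$ and the numbers $\dim\Prim_\gamma$ for $\gamma<\beta$. By \eqref{eq:prim} and induction, all the numbers $\dim\Prim_\beta$ depend only on the valued graph and $q$. By Proposition~\ref{prop:datum}(1)--(2), these numbers and the action of $\tau$ on $\I$ determine the datum $\J$ up to isomorphism. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
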